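\documentclass[a4paper]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Fb}{\bar F}
\newcommand{\up}{\uparrow}

\begin{document}

\title{\bfseries Pathwise extinction in the Virgin Island Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hutzenthaler's extinction criterion for the Virgin Island Model concerns convergence in distribution and requires growth and moment conditions. We remove these conditions and prove that the total mass tends almost surely to zero or to infinity. We then give an explicit necessary and sufficient condition for the total mass to reach zero in finite time. This condition can fail although every single island is deserted after a finite time. Under the original hypotheses we also find the almost sure speed of decay and of growth.
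\end{abstract}

\section{Introduction}\label{sec:intro}

This paper is about what it means for the Virgin Island Model to die out. The model was introduced by Hutzenthaler~\cite{H09}. It describes a population in which emigrants always settle on empty islands, and it arises from interacting diffusions when the number of islands tends to infinity~\cite{H12,HP20}. It is known when its total mass tends to zero in probability. That does not tell us whether the population ever disappears.

Let us recall the model. The population on one island solves
\begin{equation}\label{eq:Y}
dY_t=\bigl(h(Y_t)-a(Y_t)\bigr)\,dt+\sqrt{2g(Y_t)}\,dB_t,
\end{equation}
where $a$ is the emigration rate and zero is a trap. Let $Q$ be the excursion measure of $Y$ from zero in the sense of Pitman and Yor~\cite{PY82}; see Section~\ref{sec:exc}. An island $v$ has a colonization time $\sigma_v$ and a path $\chi^v$. Its size is $X^v_t:=\chi^v_{t-\sigma_v}$ for $t\ge\sigma_v$ and zero before. Generation $0$ is a single island with $\sigma_v=0$ and path $Y$, started in $x>0$. Given generations $0,\dots,n$, the islands $v$ of generation $n$ have daughters $(\sigma,\chi)$ according to independent Poisson point processes with intensities
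\[
a(X^v_\sigma)\,d\sigma\otimes Q(d\chi).
\]
These daughters form generation $n+1$. We write $\P^x$ for the resulting law and $V_t:=\sum_vX^v_t$ for the total mass.

The main result of \cite{H09}, Theorem~2 there, says that $V_t\to0$ in probability if and only if $\int a\,dm\le1$, where $m$ is the speed measure of $Y$. Otherwise $V_t$ converges in distribution to a variable with values in $\{0,\infty\}$. The theorem assumes that $a$ is comparable to the identity, that $h\vee0$ and $\sqrt g$ grow at most linearly, and that $\int a\,dm<\infty$. Our Theorem~\ref{thm:dich} dispenses with all three assumptions and gives almost sure convergence.

Our main result, Theorem~\ref{thm:test}, decides in the same generality whether $V$ reaches zero. The question is not trivial, because $Q$ is infinite and, if $a>0$ on $(0,\infty)$, every generation contains infinitely many islands. Here is the answer if $a$ is comparable to the identity and $g(y)/y^2$ is monotone near zero. A single island can die in finite time if $\int_{0+}y/g(y)\,dy<\infty$, and we always assume this. The whole population can do so if and only if
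\begin{equation}\label{eq:loglog}
\int_{0+}\frac{y}{g(y)}\,\frac{\log(1/y)}{\log\log(1/y)}\,dy<\infty .
\end{equation}
The gap arises because emigration keeps splitting a small population into independent parts. The last of these dies much later than one island of the same total mass would.

For example, let $a(y)=y$, $h=0$ and $g(y)=y^2\log^p(1+1/y)$ with $p>1$. All hypotheses of \cite[Theorem~2]{H09} hold, $V_t\to0$, and every island dies in finite time. But $V$ reaches zero only if $p>2$. For smaller $p$, Theorem~\ref{thm:speed} shows that almost surely, as $t\to\infty$,
\begin{equation}\label{eq:example}
\begin{aligned}
\log(1/V_t)&\sim\bigl((p-1)^2\,t\log t\bigr)^{1/(2-p)}&&\text{if }1<p<2,\\
\log\log\log(1/V_t)&\sim t&&\text{if }p=2 .
\end{aligned}
\end{equation}
Theorem~\ref{thm:growth} deals with survival. Under the hypotheses of \cite[Theorem~2]{H09}, a surviving population almost surely grows like a positive multiple of $e^{\alpha t}$. In \cite[Theorem~4]{H09} this is obtained in distribution and under an additional second moment condition.

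We turn to related work. The extinction criterion is applied by Hutzenthaler (2012)~\cite{H12} and by Hutzenthaler and Pieper (2020)~\cite{HP20}, in both cases in its distributional form and with $\int a\,dm<\infty$. Dawson and Greven (2014)~\cite{DG14} study the analogous process for Wright--Fisher diffusions, including its exponential growth. We know of no earlier criterion for extinction in finite time in this model. The total emigration of successive generations is a branching process in the sense of Ji\v{r}ina~\cite{J58}; this point of view is taken from Bertoin~\cite{B10} and Pardoux and Wakolbinger~\cite{PW11}. For continuous state branching processes, extinction in finite time is decided by Grey's test~\cite{G74}, of which condition (ii) in Theorem~\ref{thm:speed} is an analog. Theorem~\ref{thm:test} sums times along a deterministic orbit, and in this respect resembles the explosion criterion of Amini, Devroye, Griffiths and Olver~\cite{ADGO}. The function $\omega$ below is a version of the quantity by which Kac and Krein~\cite{KK58} estimate the lowest eigenvalue of a string. Theorem~\ref{thm:growth} is proved by reduction to the theorems of Nerman~\cite{N81} and Doney~\cite{D72}.

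\section{Main results}\label{sec:main}

The following assumption is in force throughout. It is used to define the model and imposes nothing at infinity.

\begin{assumption}\label{a:basic}
The functions $a,g\colon[0,\infty)\to[0,\infty)$ and $h\colon[0,\infty)\to\mathbb R$ are locally Lipschitz continuous and vanish at zero. Moreover $g>0$ on $(0,\infty)$ and $\int_0^1y/g(y)\,dy<\infty$.
\end{assumption}

For such coefficients the integral condition is equivalent to Assumptions~2.2 and~2.3 of \cite{H09} taken together. Define
\[
s(y):=\exp\Bigl(\int_0^y\frac{a(z)-h(z)}{g(z)}\,dz\Bigr),\quad
S(y):=\int_0^ys(z)\,dz,\quad m(dy):=\frac{dy}{g(y)s(y)} .
\]
Let $T_y$ be the first positive time at which a path equals $y$. As in \cite{H09}, $Q$ is normalized by $Q(T_y<\infty)=1/S(y)$. We write $Q[F]$ for $\int F\,dQ$. If $Y$ explodes, it stays at $\infty$, and $a(\infty):=0$. Put
\[
I(\chi):=\int_0^\infty a(\chi_t)\,dt,\qquad
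A_t:=\sum_v\int_0^ta(X^v_\sigma)\,d\sigma,
\]
and let $\cE$ be the event that $A_\infty<\infty$ and $T_0(\chi^v)<\infty$ for all islands $v$. Finally let $q\in[0,\infty)$ be the largest fixed point of
\[
\Lambda(z):=Q\bigl[1-e^{-zI}\1_{T_0<\infty}\bigr],\qquad z\ge0 .
\]

\begin{theorem}\label{thm:dich}
Assume~\ref{a:basic} and let $x>0$. Almost surely, $V_t\to0$ on $\cE$ and $V_t\to\infty$ on the complement of $\cE$. Moreover
\[
\P^x(\cE)=\E^x\bigl[e^{-qI(Y)};\,T_0<\infty\bigr]>0 .
\]
This probability equals one if and only if
\begin{equation}\label{eq:crit}
S(\infty)=\infty\quad\text{and}\quad\int_0^\infty\frac{a(y)}{g(y)s(y)}\,dy\le1 .
\end{equation}
\end{theorem}

Every island is colonized at a time at which its mother is occupied. Hence $\{t\ge0\colon V_t>0\}=[0,\zeta)$, where
\[
\zeta:=\sup_v\bigl(\sigma_v+T_0(\chi^v)\bigr)
\]
is the extinction time. Whether $\zeta$ is finite depends on three functions:
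\begin{gather*}
\tau(y):=\int_0^y\frac{z}{g(z)}\,dz,\qquad
\omega(y):=\sup_{0<z\le y}\bigl(\tau(z)-\tau(z/2)\bigr),\\
\gamma(y):=\frac1y\int_0^y\frac{z\,a(z)}{g(z)}\,dz .
\end{gather*}
Roughly speaking, an island of height $y$ lives for a time $\tau(y)$, its lifetime has an exponential tail on the scale $\omega(y)$, and it sends out the mass $y\gamma(y)$.

Fix any $y_0\in(0,1/e]$ such that $\frac12\le s\le2$ on $[0,y_0]$ and $\int_0^{y_0}a/g\le\frac14$. Then $\int_0^{y_0}a\,dm\le\frac12$, $\gamma\le\frac14$ on $(0,y_0]$, and $\gamma(0+)=0$. For $0<y\le y_0$ let $\ell(y):=\log(1/y)$, $b(y):=\log(1/\gamma(y))\in(1,\infty]$ and
\[
D(y):=\tau(y)+\ell(y)\Bigl(\omega(y)+\frac{\tau(y)}{b(y)}\Bigr).
\]
With $x_0:=y_0$, $x_{k+1}:=x_k^2\gamma(x_k)$, $\gamma(0):=0$ and $\sup\emptyset:=0$, define
\[
D_k:=\sup_{x_{k+1}<y\le x_k}D(y),\qquad \Sigma:=\sum_{k\ge0}D_k .
\]

\begin{theorem}\label{thm:test}
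Assume~\ref{a:basic} and let $x>0$. If $\Sigma<\infty$, then $\zeta<\infty$ almost surely on $\cE$. If $\Sigma=\infty$, then $\zeta=\infty$ almost surely on $\{I(Y)>0\}$.
\end{theorem}

On $\{I(Y)=0\}$ nobody emigrates and $V=Y$. This is compatible with $\zeta<\infty$ only if $a$ vanishes near zero. In all other cases, $\Sigma=\infty$ implies that almost surely $V_t>0$ for all $t$. Note that the test does not involve $h$.

The test becomes simpler, and we can say more, under the following part of Assumption~2.1 of \cite{H09}.

\begin{assumption}\label{a:lin}
We have $\liminf_{y\to0}a(y)/y>0$.
\end{assumption}

In this case we choose $y_0$ so that also $\inf_{0<y\le y_0}a(y)/y>0$. For $0<y\le y_0$ let $\lambda(y)>0$ be the unique solution of
\begin{equation}\label{eq:lambda}
\int_0^\infty e^{\lambda(y)t}p_y(t)\,dt=1,\qquad p_y(t):=Q\bigl[a(\chi_t);\,t<T_y\bigr].
\end{equation}
Existence is shown in Section~\ref{sec:speed}. Thus $-\lambda(y)$ is the Malthusian parameter when islands are killed at level $y$. The function $\lambda$ is nonincreasing. Set
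\[
\Phi(w):=\int_{w\wedge y_0}^{y_0}\frac{dy}{y\lambda(y)},\qquad w\in[0,\infty].
\]

\begin{theorem}\label{thm:speed}
Assume~\ref{a:basic} and~\ref{a:lin}. The following are equivalent:
\begin{itemize}
\item[(i)] $\Sigma<\infty$;
\item[(ii)] $\Phi(0)<\infty$;
\item[(iii)] condition \eqref{eq:loglog} holds and $\int_{0+}\omega(y)\,\frac{dy}y<\infty$.
\end{itemize}
If they fail, then for every $x>0$
\begin{equation}\label{eq:lln}
\lim_{t\to\infty}\frac{\Phi(V_t)}{t}=1\qquad\text{almost surely on }\cE .
\end{equation}
If $\omega(y)\log(1/\tau(y))=o(\tau(y))$ as $y\to0$, then $\lambda(y)\sim\log(1/\tau(y))/\tau(y)$.
\end{theorem}

\begin{remark}
If $g(y)/y^2$ is monotone near zero, it must be nonincreasing there. Then $\omega(y)\le y^2/g(y)$ for small $y$, and (iii) reduces to \eqref{eq:loglog}. In the example of the introduction, $\tau\sim\ell^{1-p}/(p-1)$ and $\omega=O(\ell^{-p})$. Hence $\lambda\sim(p-1)^2\ell^{p-1}\log\ell$, and \eqref{eq:lln} becomes \eqref{eq:example}.
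\end{remark}

\begin{remark}
In general the condition on $\omega$ cannot be omitted. Let $n_j:=2^{2^j}$, $w_j:=e^{-n_j}$ and $g(y):=\inf_{j\ge1}\{n_jw_j^2+\operatorname{dist}(y,[w_j/2,w_j])\}$. The intervals $[w_j/2,w_j]$ and $[w_j/4,2w_j]$ both contribute an amount of order $1/n_j$ to $\tau$, and $g(y)\ge y/2$ outside the latter intervals. So \eqref{eq:loglog} holds, since $\sum_j1/\log n_j<\infty$. But $\int_{0+}\omega(y)\frac{dy}y$ is at least a multiple of $\sum_j(n_j-n_{j-1})/n_j=\infty$.
\end{remark}

For the last result we return to the setting of \cite[Theorem~2]{H09}.

\begin{assumption}\label{a:growth}
There are $c_1,c_2\in(0,\infty)$ with $c_1y\le a(y)\le c_2y$, $h(y)\le c_2y$ and $g(y)\le c_2(y+y^2)$ for all $y\ge0$. Moreover $\int a\,dm<\infty$.
\end{assumption}

\begin{theorem}\label{thm:growth}
Assume~\ref{a:basic}, \ref{a:growth} and $\int a\,dm>1$. Let $\alpha>0$ solve $\int_0^\infty e^{-\alpha t}Q[a(\chi_t)]\,dt=1$. Then $e^{-\alpha t}V_t$ converges almost surely to a finite limit $W$, and $\{W=0\}=\cE$ almost surely.
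\end{theorem}

We do not determine the speed of decay without Assumption~\ref{a:lin}, or the speed of growth without Assumption~\ref{a:growth}.

\section{Outline}

Section~\ref{sec:exc} contains estimates for a single island, and Section~\ref{sec:branch} provides path regularity and the Markov property of the model. Theorem~\ref{thm:dich} is proved in Section~\ref{sec:dich} with a product martingale. Theorem~\ref{thm:test} is proved in Section~\ref{sec:test}. One direction counts lines of descent by the heights and lifetimes of their islands, and the other iterates a bound over one generation. Section~\ref{sec:speed} proves Theorem~\ref{thm:speed} by killing islands at a slowly decreasing level. Section~\ref{sec:growth} proves Theorem~\ref{thm:growth} by grouping the islands into clusters.

The letters $c,C$ denote positive finite constants which may change from line to line. Unless stated otherwise they depend only on $a,h,g$ and $y_0$.

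\section{Excursions from the trap}\label{sec:exc}

We begin with classical facts; see \cite[Chapter~15]{KT}, \cite{PY82} and \cite[Section~9]{H09}. They follow from properties of the diffusion stopped at finite levels, so growth conditions play no role.

The generator of $Y$ is $\frac{d}{dm}\frac{d}{dS}$. Almost surely $Y$ either hits zero or tends to infinity. For $0<x<y$ we have $\P^x(T_y<\infty)=S(x)/S(y)$, and for $f\ge0$ with $f(0)=0$,
\begin{equation}\label{eq:green}
\begin{gathered}
\E^x\int_0^{T_y}f(Y_t)\,dt=\int_0^yG_y(x,z)f(z)\,m(dz),\\
G_y(x,z):=S(x\wedge z)\Bigl(1-\frac{S(x\vee z)}{S(y)}\Bigr).
\end{gathered}
\end{equation}
Given $T_y<\infty$, the process $Y$ follows until $T_y$ its Doob transform by $S$, whose law we denote by $\P^{\up,x}$. This diffusion can be started in zero and does not return there. Put $\P^\up:=\P^{\up,0}$. Under $Q(\,\cdot\mid T_y<\infty)$ the path follows $\P^\up$ until $T_y$, and then continues as an independent copy of $Y$ started in $y$.

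Under $Q$ we have $T_x\downarrow0$ as $x\downarrow0$. Therefore $Q$ is Markovian at positive times, with the transitions of $Y$, and \eqref{eq:green} gives
\begin{equation}\label{eq:Qgreen}
Q\Bigl[\int_0^{T_y}f(\chi_t)\,dt\Bigr]=\int_0^yf(z)\Bigl(1-\frac{S(z)}{S(y)}\Bigr)m(dz).
\end{equation}
For $t>0$ and $f\ge0$,
\begin{equation}\label{eq:doob}
\begin{aligned}
\E^x[(fS)(Y_t);\,t<T_y]&=S(x)\,\E^{\up,x}[f(Y_t);\,t<T_y],\\
Q[(fS)(\chi_t);\,t<T_y]&=\E^{\up}[f(Y_t);\,t<T_y].
\end{aligned}
\end{equation}
We also use Kac's inequality, a direct consequence of the Markov property. If $J=\int_0^{T_y}f(Y_t)\,dt$ has mean at most $M$ from every starting point, then its second moment is at most $2M$ times its first moment. This holds under $\P^x$, $\P^{\up,x}$ and $Q$. By \eqref{eq:green}--\eqref{eq:doob} it gives
\begin{equation}\label{eq:kac}
\E^x[J^2]\vee\E^{\up}[J^2]\le2\Bigl(\int_0^yfS\,dm\Bigr)^2 .
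\end{equation}

Now let $y\le y_0$. Splitting $(0,y]$ into the intervals $(2^{-j-1}y,2^{-j}y]$ shows that
\begin{equation}\label{eq:dyadic}
\int_0^y\Bigl(\frac{S(x\wedge z)}{S(x\vee z)}\Bigr)^{1/2}S(z)\,m(dz)\le C\omega(y),\qquad0<x\le y .
\end{equation}
Define $\Fb_y(t):=\P^\up(T_y>t)$, $\bar\tau(y):=\E^\up T_y$ and $\tilde\tau(y):=\int_0^yS\,dm$. Then $\tilde\tau\sim\tau$ at zero and $\bar\tau(y)=\int_0^yS\,(1-S/S(y))\,dm$. Since $1-S(y/2)/S(y)\ge\frac18$,
\begin{equation}\label{eq:taus}
\max\{c\tau(y/2),\,\tilde\tau(y)-C\omega(y)\}\le\bar\tau(y)\le\tilde\tau(y)\le4\tau(y).
\end{equation}

\begin{lemma}\label{l:hit}
Let $0<x<y\le y_0$ and $t,t'\ge0$.
\begin{itemize}
\item[(a)] $\P^{\up,x}(T_y>t)\le\Fb_y(t)$ and $\Fb_y(t+t')\le\Fb_y(t)\Fb_y(t')$.
\item[(b)] The limit $\lambda_1(y):=-\lim_{t\to\infty}t^{-1}\log\Fb_y(t)$ exists, and
\[
0<\lambda_1(y)\le\frac{C}{\omega(y/2)},\qquad\Fb_y(t)\ge e^{-\lambda_1(y)t},\qquad\Fb_y\bigl(c\tau(y/2)\bigr)\ge\frac18 .
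\]
\item[(c)] If $0<\delta\le\frac12$ and $0<\beta\le c\delta/\omega(y)$, then
\[
\E^\up e^{\beta T_y}\le e^{\beta\tilde\tau(y)/(1-\delta)},\qquad
\E^xe^{\beta(T_0\wedge T_y)}\le e^{2\beta\tilde\tau(y)} .
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) Apply the strong Markov property under $\P^\up$ at $T_x$ for the first inequality, and the Markov property at $t$ for the second.

(b) By (a) and Fekete's lemma, the limit $\lambda_1(y)$ exists and equals the supremum of $-t^{-1}\log\Fb_y(t)$, which is positive. For $0<\beta<\lambda_1(y)$ the function $\varphi(x):=\E^x\int_0^{T_y}e^{\beta t}S(Y_t)\,dt$ is finite by \eqref{eq:doob} and (a). The Markov property gives
\[
\varphi(x)=\int_0^yG_y(x,z)\bigl(S(z)+\beta\varphi(z)\bigr)\,m(dz).
\]
Let $w\le y/2$ and $H:=[w/2,w]$. Then $G_y\ge cw$ on $H\times H$. Hence $\inf_H\varphi$ is positive and at least $c\beta w\,m(H)\inf_H\varphi$. It follows that $1/\beta\ge c(\tau(w)-\tau(w/2))$, which bounds $\lambda_1(y)$. Finally $\E^\up T_y^2\le2\bar\tau(y)^2$ by (a) and Kac's inequality. The Paley--Zygmund inequality gives $\Fb_y(\bar\tau(y)/2)\ge\frac18$, and we use \eqref{eq:taus}.

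(c) Let primes denote derivatives with respect to $S$, and put $m':=dm/dS$. Define
\[
\pi_1(x):=\beta S(x)^{\delta-2}\int_0^xS^{2-\delta}\,dm,\qquad
\pi_2(x):=\beta S(x)^{-1/2}\int_x^yS^{1/2}\,dm,
\]
and $f_1:=S\exp(-\int_0^\cdot\pi_1\,dS)$, $f_2:=\exp(\int_0^\cdot\pi_2\,dS)$. By \eqref{eq:dyadic} and the restriction on $\beta$ we have $S\pi_1\le\delta$ and $S\pi_2\le\frac12$. Differentiation yields
\[
\frac{f_1''}{f_1}=\pi_1\Bigl(\pi_1-\frac\delta S\Bigr)-\beta m',\qquad
\frac{f_2''}{f_2}=\pi_2\Bigl(\pi_2-\frac1{2S}\Bigr)-\beta m' .
\]
Both are at most $-\beta m'$. So $e^{\beta t}f_i(Y_t)$, stopped at $T_0\wedge T_y$, is a nonnegative supermartingale. By Fubini's theorem, $\int_0^y\pi_1\,dS\le\beta\tilde\tau(y)/(1-\delta)$ and $\int_0^y\pi_2\,dS=2\beta\tilde\tau(y)$. As $f_2\ge1$, the second bound follows. Moreover
\[
\E^{\up,x}e^{\beta T_y}=\frac{S(y)}{S(x)}\E^x[e^{\beta T_y};T_y<\infty]\le\frac{S(y)f_1(x)}{S(x)f_1(y)}\le e^{\beta\tilde\tau(y)/(1-\delta)} .
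\]
The left-hand side equals $\E^\up e^{\beta(T_y-T_x)}$. Let $x\downarrow0$.
\end{proof}

\section{Branching structure}\label{sec:branch}

Let $\cG_n$ be generated by generations $0,\dots,n$, and let $A^{(n)}_T$ be the contribution of generation $n$ to $A_T$. The \emph{height} of an island is the supremum of its path.

\begin{lemma}\label{l:count}
Let $0<T\le\infty$ and $0<Q(B)<\infty$. Almost surely, the number of islands with $\sigma_v<T$ and $\chi^v\in B$ is finite if and only if $A_T<\infty$.
\end{lemma}

\begin{proof}
Given $\cG_n$, the number of such islands in generation $n+1$ is Poisson with mean $Q(B)A_T^{(n)}$. It is finite if and only if $A_T^{(n)}$ is. By the conditional Borel--Cantelli lemma, it is nonzero for infinitely many $n$ if and only if $\sum_n(1\wedge A_T^{(n)})=\infty$.
\end{proof}

\begin{lemma}\label{l:poisson}
Let $\nu$ be an atomless measure on $[0,\infty)$ of total mass $|\nu|<\infty$. Let $(\sigma_i,\chi^i)$ be the points of a Poisson process with intensity $\nu\otimes Q$, and let $H^y_t$ be the sum of $S(\chi^i_{t-\sigma_i})$ over the points of height less than $y\le y_0$. Then
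\[
\E\sup_tH^y_t\le|\nu|+4\sqrt{|\nu|S(y)},
\]
and $\sup_tH^y_t\to0$ almost surely as $y\to0$.
\end{lemma}

\begin{proof}
Put
\[
K_t:=\sum_{i\colon\sigma_i<t}S\bigl(\chi^i_{(t-\sigma_i)\wedge T_y}\bigr),\qquad
J_t:=S(y)\,\#\{i\colon\sigma_i+T_y(\chi^i)\le t\}.
\]
Then $H^y\le K-J$. Under $Q$, the process $S(\chi_{t\wedge T_y})$, $t>0$, is a martingale bounded by $S(y)$, and it has integral one by \eqref{eq:doob}. So $K_t-\nu[0,t]$ is a martingale with variance at most $|\nu|S(y)$. The process $J_t-\E J_t$ has independent increments and obeys the same variance bound. Since $H^y$ is lower semicontinuous, its supremum may be taken over rational times. Doob's inequality gives
\[
\E\sup_tH^y_t\le4\sqrt{|\nu|S(y)}+\sup_t\int_{[0,t]}\Fb_y(t-\sigma)\,\nu(d\sigma).
\]
The last term is at most $|\nu|$. It tends to zero with $y$, because $\nu$ is atomless and $\Fb_y(t)\le\bar\tau(y)/t$. Finally, $H^y$ is monotone in $y$.
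\end{proof}

\begin{lemma}\label{l:reg}
Let $0<T\le\infty$. Almost surely on $\{A_T<\infty\}$, the total mass of the islands with $\sigma_v<T$ and height less than $y$ tends to zero as $y\to0$, uniformly in time.
\end{lemma}

\begin{proof}
For $j\le n\le\infty$ let $\Omega_{j,n}$ be the event that $A_T^{(j)}\le j$ and that no island of generations $j+1,\dots,n$ with $\sigma_v<T$ reaches $y_0$. By Lemma~\ref{l:count}, the events $\Omega_{j,\infty}$ cover $\{A_T<\infty\}$ up to a null set. Since $Q[I;T_{y_0}=\infty]\le\frac12$, we have $\E[A_T^{(n)};\Omega_{j,n}]\le j2^{j-n}$.

Apply Lemma~\ref{l:poisson}, given $\cG_n$, to the islands of generation $n+1$ with $\sigma_v<T$. For $y=y_0$ the resulting suprema are summable in $n$ on $\Omega_{j,\infty}$. Each of them tends to zero with $y$, and dominated convergence applies.
\end{proof}

Lemmas~\ref{l:count} and~\ref{l:reg} have two consequences. First, $V_t\to0$ almost surely on $\cE$. Second, let $f$ be continuous with $f(y)=O(y)$ at zero. Then $t\mapsto\sum_vf(X^v_t)$ is almost surely continuous on the event that no island explodes and $A_T<\infty$ for all finite $T$.

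Let $\cF_t$ be generated by the genealogy of the islands colonized up to time $t$ and by their sizes up to time $t$.

\begin{lemma}\label{l:markov}
Given $\cF_t$, the islands $v$ occupied at time $t$, each together with the daughters it colonizes after $t$ and their descendants, evolve as independent copies of the model started in $X^v_t$.
\end{lemma}

\begin{proof}
Cut the size processes of all islands colonized up to $t$ at time $t$. By the Markov property of $Y$ and $Q$ and the marking theorem, the continuations in one generation are independent copies of $Y$ given the cut paths. The cut paths of the next generation come from Poisson processes whose intensities depend on the present cut paths only. By induction, all continuations are independent copies of $Y$ given $\cF_t$.

The later daughters come from the restrictions of the Poisson processes to $(t,\infty)$. These are conditionally independent of the restrictions to $[0,t]$, and their intensities depend on the continuations only. This is the definition of the model started in $X^v_t$.
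\end{proof}

Let $\QQ$ be the $\sigma$-finite law of the model whose first island is distributed according to $Q$. In the \emph{$y$-killed model}, every island is emptied when it reaches $y$. Its later daughters are removed together with their descendants. A superscript $y$ refers to this model.

\begin{lemma}\label{l:second}
For $y\le y_0$ we have $\QQ[A^y_\infty]\le1$ and $\QQ[(A^y_\infty)^2]\le Cy$.
\end{lemma}

\begin{proof}
Let $I_y:=\int_0^{T_y}a(\chi_t)\,dt$. Then $Q[I_y]\le\frac12$ and $\E^xI_y\le S(y)/2\le y$, so $Q[I_y^2]\le y$ by Kac's inequality. Let $Z_n$ be the total emigration of generation $n$ in the killed model. Given $\cG_n$, the variable $Z_{n+1}$ has mean $Q[I_y]Z_n$ and variance $Q[I_y^2]Z_n$. Induction gives $\QQ[Z_n]\le2^{-n-1}$ and $\QQ[Z_n^2]\le2^{1-n}y$. Now use Minkowski's inequality.
\end{proof}

\section{Extinction and survival. Proof of Theorem~\ref{thm:dich}}\label{sec:dich}

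The function $\Lambda$ is nondecreasing, concave and continuous. Splitting according to whether $y_0$ is reached gives $\Lambda(z)\le1/S(y_0)+z/2$. Thus $q$ exists. For $\theta>0$ the equation $z=\theta+\Lambda(z)$ has a unique solution $z_\theta$. It satisfies $z_\theta\le2\theta+C$ and decreases to $z_0:=q$ as $\theta\downarrow0$. Define
\[
\psi_\theta(x):=\E^x\bigl[e^{-z_\theta I(Y)};\,T_0<\infty\bigr],\qquad\psi_\theta(0):=1,\quad\psi_\theta(\infty):=0 .
\]

\begin{lemma}\label{l:psi}
For $\theta\ge0$ we have $\E^x[e^{-\theta A_\infty};\cE]=\psi_\theta(x)$. On $[0,\infty)$ the function $\psi_\theta$ is positive, nonincreasing and continuous. As $x\downarrow0$, the ratio $(1-\psi_\theta(x))/S(x)$ increases to $\Lambda(z_\theta)\le z_\theta$.
\end{lemma}

\begin{proof}
Let $\theta>0$, $z^{(0)}:=\theta$ and $z^{(n+1)}:=\theta+\Lambda(z^{(n)})$, so that $z^{(n)}\uparrow z_\theta$. Let $\cE_n$ be the event that all islands of generations $0,\dots,n$ die. The exponential formula for Poisson processes, applied $n$ times, gives
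\[
\E^x\bigl[e^{-\theta(A^{(0)}_\infty+\dots+A^{(n)}_\infty)};\cE_n\bigr]=\E^x\bigl[e^{-z^{(n)}I(Y)};T_0<\infty\bigr].
\]
Let $n\to\infty$ and then $\theta\downarrow0$ to get the first claim.

Positivity is clear. Monotonicity follows from the strong Markov property, since a path to zero visits all lower levels. Furthermore
\[
\frac{1-\psi_\theta(x)}{S(x)}=Q\Bigl[1-\exp\Bigl(-z_\theta\int_{T_x}^\infty a(\chi_t)\,dt\Bigr)\1_{T_0<\infty};\,T_x<\infty\Bigr],
\]
which increases to $\Lambda(z_\theta)$ as $x\downarrow0$. The two monotonicity properties together imply continuity.
\end{proof}

Let $R_t:=\sum_v\int_t^\infty a(X^v_\sigma)\,d\sigma$. By Lemmas~\ref{l:markov} and~\ref{l:psi}, for $\theta>0$,
\begin{equation}\label{eq:N}
N^\theta_t:=\1_{A_t<\infty}\prod_v\psi_\theta(X^v_t)=\E^x\bigl[e^{-\theta R_t}\1_\cE\bigm|\cF_t\bigr].
\end{equation}

\begin{proof}[\textbf{\upshape Proof of Theorem~\ref{thm:dich}}]
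Lemma~\ref{l:psi} gives $\P^x(\cE)=\psi_0(x)$, and it shows that $\psi_0(x)<1$ if $q>0$. If $q=0$, then $1/S(\infty)=\Lambda(0)=0$, so $\psi_0=1$. Suppose that $S(\infty)=\infty$. As $z\downarrow0$, the ratio $\Lambda(z)/z$ increases to $Q[I]=\int a\,dm$, strictly unless this integral vanishes. Hence $q=0$ is equivalent to \eqref{eq:crit}.

We know that $V_t\to0$ on $\cE$. Off $\cE$ there are three cases. If some island does not die, its size tends to infinity, and so does $V_t$.

Next suppose that $A_T=\infty$ for an integer $T$. Choose $t_0$ with $Q(T_2\le t_0)>0$. Started in $2$, the diffusion stays above $1$ for any given time with positive probability. So for $n>t_0$ the set of paths with $\chi\ge1$ on $[t_0,n]$ has positive and finite $Q$-measure. By Lemma~\ref{l:count}, $V_t=\infty$ for all $t\ge T+t_0$.

In the remaining case put $f:=-\log\psi_1$. By Lemma~\ref{l:psi}, $f(y)/y$ is bounded on bounded sets, so $\sum_vf(X^v_t)$ is continuous in $t$. Off $\cE$ we have $N^1_t\le\P^x(\cE\mid\cF_t)\to0$ as $t\to\infty$ through the rationals, by martingale convergence. Therefore $\sum_vf(X^v_t)\to\infty$. This sum is bounded on any set of times on which $V$ is bounded. Hence $V_t\to\infty$.
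\end{proof}

We record two maximal inequalities for Section~\ref{sec:speed}.

\begin{lemma}\label{l:max}
Assume~\ref{a:lin} and let $0<w\le y\le1$. Then
\begin{gather}
\P^x\Bigl(\sup_{t'\ge t}V_{t'}\ge y\Bigm|\cF_t\Bigr)\le\frac{Cw}{y}\quad\text{on }\{A_t<\infty,\ V_t\le w\},\label{eq:max1}\\
\P^x\bigl(\cE\cap\{V_t<w\text{ and }R_t>y\text{ for some }t\}\bigr)\le\frac{Cw}{y}.\label{eq:max2}
\end{gather}
\end{lemma}

\begin{proof}
On $\{A_t<\infty,V_t\le w\}$, Lemma~\ref{l:psi} gives $1-N^\theta_t\le Cz_\theta w$. It also gives $1-\psi_1(x)\ge c(x\wedge1)$, since $\Lambda(z_1)>0$. So $V_{t'}>y/2$ implies $1-N^1_{t'}\ge cy$. By \eqref{eq:N}, $1-N^1$ is a nonnegative supermartingale. Its maximal inequality over rational times proves \eqref{eq:max1}, because $V$ is lower semicontinuous.

On $\cE$ both $V$ and $R$ are continuous. For \eqref{eq:max2} we may therefore restrict $t$ to a finite set. Let $\rho$ be the first time in this set with $A_\rho<\infty$ and $V_\rho<w$. The event in question implies $R_\rho>y$, and
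\[
(1-e^{-1})\,\P^x(R_\rho>y\mid\cF_\rho)\le1-N_\rho^{1/y}\le Cw/y.\qedhere
\]
\end{proof}

\section{Extinction in finite time. Proof of Theorem~\ref{thm:test}}\label{sec:test}

Write $\Theta(y):=y^2\gamma(y)$, so that $x_{k+1}=\Theta(x_k)$. The functions $y\gamma(y)$ and $\Theta(y)$ are nondecreasing, and $\Theta(y)\le y^2$ on $(0,y_0]$.

\subsection{The convergent case}

Assume $\Sigma<\infty$. We abbreviate $\tau_n:=\tau(2^{-n})$, and similarly for $\tilde\tau,\omega,\gamma,\ell,b$. Only $n$ with $2^{-n}\le y_0$ are considered.

\begin{lemma}\label{l:gamma}
We have $\sum_n\gamma_n^{2/3}<\infty$.
\end{lemma}

\begin{proof}
Fubini's theorem gives $\sum_{j\ge n}\gamma_j\le2\int_0^{2^{-n}}a/g\le C\tau_n$. If $\gamma_n>n^{-2}$, then $D\le\Sigma$ yields $\tau_n\le\Sigma b_n/\ell_n\le C(\log n)/n$. Split the range $N\le n<2N$ at the first such index, if there is one. This gives $\sum_{N\le n<2N}\gamma_n\le C(\log N)/N$. By H\"older's inequality,
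\[
\sum_{N\le n<2N}\gamma_n^{2/3}\le CN^{-1/3}(\log N)^{2/3},
\]
which is summable over powers of two.
\end{proof}

Let $B_n$ be the set of excursions with height in $[2^{-n-1},2^{-n})$. Let $\beta_n:=c/\omega_n$ be admissible in Lemma~\ref{l:hit}(c) for $y=2^{-n}$ and $\delta=\frac12$. An excursion in $B_n$ has \emph{type} $(n,r)$ if $r$ is the least nonnegative integer with $T_0\le4\tilde\tau_n+2r/\beta_n$. Denote the set of these excursions by $B_{n,r}$. On $B_{n,r}$,
\begin{equation}\label{eq:life}
T_0\le C(\tau_n+r\omega_n).
\end{equation}
Split an excursion at its first visit to $2^{-n-1}$. Lemma~\ref{l:hit}(c) and \eqref{eq:kac} give
\[
Q[e^{\beta_nT_0};B_n]\le C2^ne^{4\beta_n\tilde\tau_n},\qquad Q[I^2;B_n]\le C2^{-n}\gamma_n^2 .
\]
By the inequalities of Markov and Cauchy--Schwarz,
\begin{equation}\label{eq:types}
Q(B_{n,r})\le C2^ne^{-2r},\qquad Q[I;B_{n,r}]\le C\gamma_ne^{-r}.
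\end{equation}

Fix a large $n_0$. A \emph{chain} from an island $v_0$ is a sequence $v_1,\dots,v_j$ of islands of height less than $2^{-n_0}$ in which each $v_i$ is a daughter of $v_{i-1}$. Let $(n_i,r_i)$ be the type of $v_i$.

\begin{lemma}\label{l:chain}
Almost surely, for every island $v_0$ with $I(\chi^{v_0})<\infty$ there is a $K\in[1,\infty)$ such that every chain from $v_0$ satisfies
\begin{equation}\label{eq:budget}
\sum_{i<j}b_{n_i}+\sum_{i\le j}r_i\le K\ell_{n_j}.
\end{equation}
\end{lemma}

\begin{proof}
Condition on the generations up to that of $v_0$. The expected number of chains with prescribed types is
\[
I(\chi^{v_0})\,Q(B_{n_j,r_j})\prod_{i<j}Q[I;B_{n_i,r_i}].
\]
In particular, $\gamma_{n_i}>0$ for $i<j$ in every chain that occurs. Let $\Xi$ be the sum over all chains from $v_0$ of
\[
4^{-n_j}\exp\Bigl(\frac13\sum_{i<j}b_{n_i}+\frac13\sum_{i\le j}r_i\Bigr).
\]
By \eqref{eq:types}, the conditional mean of $\Xi$ is at most
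\[
C\,I(\chi^{v_0})\sum_{j\ge1}\Bigl(C\sum_{n\ge n_0}\gamma_n^{2/3}\Bigr)^{j-1}.
\]
By Lemma~\ref{l:gamma} this is finite if $n_0$ is large enough. Each summand of $\Xi$ is at most $\Xi$, which gives \eqref{eq:budget} with $K=6+3\log^+\Xi$.
\end{proof}

\begin{proof}[\textbf{\upshape Proof of Theorem~\ref{thm:test} if $\Sigma<\infty$}]
Consider a chain from $v_0$ as in Lemma~\ref{l:chain}. All its initial segments satisfy \eqref{eq:budget}. Let $J_k$ be the set of indices $i$ with $x_{k+1}<2^{-n_i}\le x_k$. We claim that
\begin{equation}\label{eq:block}
\sum_{i\in J_k}(\tau_{n_i}+r_i\omega_{n_i})\le7K^2D_k .
\end{equation}
Every single term is at most $KD_k$, because $r_i\le K\ell_{n_i}$. So we may assume that $J_k':=J_k\setminus\{\max J_k\}$ is not empty. Then $\gamma(x_k)>0$, and $L:=\ell(x_{k+1})$ is finite. By \eqref{eq:budget} at the index $\max J_k$,
\[
\sum_{i\in J_k'}(b_{n_i}+r_i)\le KL .
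\]
Hence at most $2K$ indices in $J_k'$ have $b_{n_i}\ge L/2$. For $i\in J_k$ we have $\Theta(2^{-n_i})\le x_{k+1}$, that is, $2\ell_{n_i}+b_{n_i}\ge L$. So all other indices in $J_k'$ have $\ell_{n_i}\ge L/4$. For them the definition of $D$ gives
\[
\tau_{n_i}+r_i\omega_{n_i}\le(b_{n_i}+r_i)\frac{D_k}{\ell_{n_i}}\le(b_{n_i}+r_i)\frac{4D_k}{L}.
\]
Altogether, the sum in \eqref{eq:block} is at most $(K+2K^2+4K)D_k$, as claimed.

By \eqref{eq:life} and \eqref{eq:block}, every island on a chain from $v_0$ dies at most $CK^2\Sigma$ time units after $v_0$. On $\cE$ only finitely many islands reach $2^{-n_0}$, by Lemma~\ref{l:count}. They and the first island die in finite time. Every other island lies on a chain from one of them. Hence $\zeta<\infty$.
\end{proof}

\subsection{The divergent case}

Let $u(t):=\QQ(\zeta>t)$. This function is nonincreasing, and $u(0)=\infty$.

\begin{lemma}\label{l:step}
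There is a $c_0>0$ such that, for all sufficiently small $y$ with $\gamma(y)>0$ and all $t\ge0$,
\[
u(t)\ge1/\Theta(y)\quad\Longrightarrow\quad u\bigl(t+c_0D(y)\bigr)\ge y^{-1/2}.
\]
\end{lemma}

\begin{proof}
Let $4y\le y_0$ and $J:=\int_0^{T_{4y}}a(Y_\sigma)\1_{Y_\sigma\le y}\,d\sigma$. By \eqref{eq:green} and \eqref{eq:kac}, $\E^{2y}J\ge cy\gamma(y)$ and $\E^{2y}J^2\le C(y\gamma(y))^2$. So $\P^{2y}(J\ge cy\gamma(y))\ge c$ by the Paley--Zygmund inequality.

Suppose that the first island reaches $2y$ for the first time after time $d$, and then sends out a mass of at least $cy\gamma(y)$. The daughters founded by this mass whose trees last longer than $t$ are Poisson in number, with mean at least $cy\gamma(y)u(t)$. As $Q(d<T_{2y}<\infty)=\Fb_{2y}(d)/S(2y)$, we obtain
\begin{equation}\label{eq:onegen}
u(t+d)\ge c\,\Fb_{2y}(d)\,\min\{1/y,\ \gamma(y)u(t)\},\qquad t,d\ge0 .
\end{equation}
Now let $u(t)\ge1/\Theta(y)$, so that the minimum equals $1/y$. We use \eqref{eq:onegen} in two ways.

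First take $d_1:=c\,\ell(y)\omega(y)$, with $c$ so small that $\Fb_{2y}(d_1)\ge y^{1/4}$; see Lemma~\ref{l:hit}(b). Then $u(t+d_1)\ge cy^{-3/4}$.

Second take $d_2:=c\tau(y)$ with $\Fb_{2y}(d_2)\ge\frac18$, and apply \eqref{eq:onegen} $j$ times, where $j:=1+\lfloor\ell(y)/(8b(y))\rfloor$. The first step gives the lower bound $c/y$. Each further step multiplies the bound by $c\gamma(y)$, which is at least $\gamma(y)^2$ for small $y$. Hence
\[
u(t+jd_2)\ge cy^{-1}\gamma(y)^{2(j-1)}\ge cy^{-3/4}.
\]
Since $\max\{d_1,jd_2\}\ge c_0D(y)$ for a suitable $c_0$, the lemma follows.
\end{proof}

\begin{proof}[\textbf{\upshape Proof of Theorem~\ref{thm:test} if $\Sigma=\infty$}]
We have $\P^x(\zeta\le t\mid Y)\le e^{-I(Y)u(t)}$ on $\{I(Y)>0\}$. So it suffices to show that $u\equiv\infty$.

If some $x_k$ is zero, then $\gamma$ vanishes near zero, and $\Sigma=\infty$ means that $\ell\omega$ is unbounded near zero. By Lemma~\ref{l:hit}(b),
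\[
u(t)\ge\frac{\Fb_{2y}(t)}{S(2y)}\ge c\exp\Bigl(\ell(y)-\frac{Ct}{\omega(y)}\Bigr),
\]
and the right-hand side is unbounded as $y\to0$.

Otherwise $\gamma>0$ on $(0,y_0]$ and all $D_k$ are finite. The series $\sum D_k$ diverges along one residue class modulo $3$. From the corresponding intervals $(x_{k+1},x_k]$ choose points $w_1>w_2>\dots$, one from each, with $\sum_iD(w_i)=\infty$. Then
\[
w_{i+1}\le\Theta(\Theta(w_i))\le\Theta(w_i)^2 .
\]
Start from $u(0)=\infty$ and apply Lemma~\ref{l:step} to $w_n,w_{n-1},\dots,w_j$ in turn. For large $j$ and all $n\ge j$ this gives
\[
u\Bigl(c_0\sum_{i=j}^nD(w_i)\Bigr)\ge w_j^{-1/2}.
\]
Let $n\to\infty$ and then $j\to\infty$.
\end{proof}

\section{The speed of decay. Proof of Theorem~\ref{thm:speed}}\label{sec:speed}

In this section we assume~\ref{a:lin}, and $0<y\le y_0$.

\subsection{The killed model}

By \eqref{eq:doob},
\begin{equation}\label{eq:pF}
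c\Fb_y(t)\le p_y(t)\le C\Fb_y(t),\qquad t>0 .
\end{equation}
The integral $\int e^{\beta t}p_y(t)\,dt$ is at most $\frac12$ for $\beta=0$. By Lemma~\ref{l:hit}(b) it is finite for $\beta<\lambda_1(y)$ and tends to infinity as $\beta\uparrow\lambda_1(y)$. So \eqref{eq:lambda} has a unique solution, and $0<\lambda(y)<\lambda_1(y)$.

Let $\Gamma_t$ be the emigration after time $t$ from the islands with $\sigma_v\le t$.

\begin{lemma}\label{l:renewal}
For $t>0$, $0<\delta\le1$ and $0<x<y$,
\[
\QQ[\Gamma^y_t]\ge\frac{c}{\lambda(y)}e^{-\lambda(y)t},\qquad
\E^xV^y_{t+\delta}\le\frac{Cx}{\delta}e^{-\lambda(y)t}.
\]
\end{lemma}

\begin{proof}
We drop $y$ from $p,\Fb,\lambda$. Let $\mu(dt):=p(t)\,dt$ and $U:=\sum_{n\ge0}\mu^{*n}$. The total mass $|U|$ lies in $[1,2]$. Summing over generations gives
\[
r(t):=\QQ[\Gamma^y_t]=\int_{[0,t]}\mu\bigl((t-\sigma,\infty)\bigr)\,U(d\sigma).
\]
Decomposing at the first partial sum beyond $t$ gives $U((t,\infty))=|U|\,r(t)$. The random walk with step distribution $e^{\lambda t}\mu(dt)$ crosses $t$ exactly once, so
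\begin{equation}\label{eq:cross}
e^{-\lambda t}=\int_{[0,t]}\int_0^\infty e^{\lambda w}p(t-\sigma+w)\,dw\,U(d\sigma).
\end{equation}
In particular $r(t)\le e^{-\lambda t}$. By \eqref{eq:pF} and Lemma~\ref{l:hit}(a), $p(t'+w)\le Cp(t')p(w)$. Inserting this into \eqref{eq:cross} gives $e^{-\lambda t}\le C(U*p)(t)$. As $U*p$ is the density of $U$ on $(0,\infty)$, integration over $(t,\infty)$ proves the first claim.

By \eqref{eq:doob} and Lemma~\ref{l:hit}(a), the killed first island has mean size at most $Cx\Fb(t)$ and mean emigration rate at most $Cxp(t)$. Hence
\[
\E^xV^y_t\le Cx\,(\Fb+\mu*U*\Fb)(t)=Cx\,(U*\Fb)(t).
\]
Since $\Fb$ is nonincreasing, $\Fb(t+\delta-\sigma)\le C\delta^{-1}\mu((t-\sigma,\infty))$ for $\sigma\le t$. Therefore
\[
(U*\Fb)(t+\delta)\le C\delta^{-1}r(t)+U((t,\infty))\le C\delta^{-1}e^{-\lambda t}.\qedhere
\]
\end{proof}

Write $M(w):=w/\log(1/w)$ for $0<w<1$.

\begin{lemma}\label{l:lambda}
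Let $0<\delta\le\frac12$. For all sufficiently small $y$,
\[
\max\bigl\{c\,\omega(y/2),\,(1-\delta)M(\bar\tau(y))\bigr\}\le\frac1{\lambda(y)}\le
\max\Bigl\{\frac{C\omega(y)}{\delta},\,\frac{M(\tilde\tau(y))}{1-\delta}\Bigr\}.
\]
\end{lemma}

\begin{proof}
We know that $\lambda<\lambda_1\le C/\omega(y/2)$. By \eqref{eq:pF}, $\int e^{\beta t}p_y(t)\,dt$ is comparable to $(\E^\up e^{\beta T_y}-1)/\beta$. With $w:=\lambda\bar\tau$, Jensen's inequality therefore gives $(e^w-1)/w\le C/\bar\tau$. Thus $w\le(1+o(1))\log(1/\bar\tau)$ as $y\to0$. This proves the lower bound.

Let $1/\beta$ be the right-hand side of the assertion, with $C$ so large that Lemma~\ref{l:hit}(c) applies. Then
\[
\int e^{\beta t}p_y(t)\,dt\le C\,\frac{e^{\beta\tilde\tau/(1-\delta)}-1}{\beta}\le\frac{C}{\log(1/\tilde\tau)} .
\]
In the last step we used that the middle expression increases in $\beta$, and that $\beta\le(1-\delta)/M(\tilde\tau)$. For small $y$ the result is less than one, so $\lambda\ge\beta$.
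\end{proof}

\subsection{Upper and lower bounds for the total mass}

Fix $\eps\in(0,1)$ and put
\[
y_k:=y_0^{(1+\eps)^k},\qquad\Delta_k:=\log\frac{y_k}{y_{k+1}}=\eps(1+\eps)^k\ell(y_0),\qquad\phi_k:=\Phi(y_k).
\]
Monotonicity of $\lambda$ gives $\phi_k\ge(\ell(y_k)-\ell(y_0))/\lambda(y_k)$, and hence
\begin{equation}\label{eq:phi}
\frac{\Delta_k}{\lambda(y_{k+1})}\le\phi_{k+1}-\phi_k\le\frac{\Delta_k}{\lambda(y_k)},\qquad
\limsup_{k\to\infty}\frac{\phi_{k+1}}{\phi_k}\le1+\eps .
\end{equation}

\begin{lemma}\label{l:upper}
Almost surely on $\cE$ the following holds. If $\Phi(0)<\infty$, then $\zeta<\infty$. If $\Phi(0)=\infty$, then $\liminf_{t\to\infty}\Phi(V_t)/t\ge1$.
\end{lemma}

\begin{proof}
For $k\ge1$ let $d_k:=k^{-2}+(1+\eps)\Delta_{k+1}/\lambda(y_k)$. By \eqref{eq:phi},
\[
\phi_{k+1}-\phi_k\le d_k\le k^{-2}+(1+\eps)^3(\phi_k-\phi_{k-1}).
\]
Condition on $\cF_t$, and suppose that $A_t<\infty$ and $V_t\le y_{k+1}$. By \eqref{eq:max1}, $\sup_{t'\ge t}V_{t'}<y_k$ except with probability at most $Ce^{-\Delta_k}$. In that case $A_\infty<\infty$ by Theorem~\ref{thm:dich}, and killing at $y_k$ after time $t$ has no effect. By Lemmas~\ref{l:markov} and~\ref{l:renewal}, the killed mass at time $t+d_k$ exceeds $y_{k+2}$ with probability at most $Ck^2e^{-\eps\Delta_{k+1}}$. Let $\eta_k$ be the sum of these two bounds. Then $\sum_k\eta_k<\infty$.

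Fix $j\ge1$ and let $\rho$ be the first integer with $A_\rho<\infty$ and $V_\rho\le y_{j+1}$. It is finite on $\cE$. Put $t_k:=\rho+d_j+\dots+d_{k-1}$ for $k\ge j$. By induction, on $\cE$ and outside an event of probability at most $\sum_{k\ge j}\eta_k$,
\[
\sup_{t\ge t_k}V_t<y_k\quad\text{for all }k\ge j .
\]
So almost surely on $\cE$ this holds for some $j$. Note that $t_{k+1}\le\rho+2+(1+\eps)^3\phi_k$.

If $\Phi(0)<\infty$, then the $t_k$ are bounded, and $V$ vanishes after their limit. Otherwise $t_k\to\infty$, and for $t_k\le t<t_{k+1}$ we have
\[
\Phi(V_t)\ge\phi_k\ge(1+\eps)^{-3}(t-\rho-2).
\]
Let $\eps\to0$.
\end{proof}

\begin{lemma}\label{l:lower}
If $\Phi(0)=\infty$, then $\limsup_{t\to\infty}\Phi(V_t)/t\le1$ almost surely on $\cE$. In particular $\zeta=\infty$ there.
\end{lemma}

\begin{proof}
We first bound $R_t$ from below. For $\theta>0$ put $u_\theta(t):=\QQ[1-e^{-\theta R_t}]$ if $t>0$, and $u_\theta(0):=\theta$. We claim that
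\begin{equation}\label{eq:ustep}
u_\theta(t+d)\ge\eta\Bigl(\frac{c}{\lambda(y)}e^{-\lambda(y)d}-C\eta y\Bigr)
\end{equation}
whenever $t\ge0$, $d>0$ and $0<\eta\le u_\theta(t)$.

Condition on the entire paths of the islands with $\sigma_v\le d$. The trees of their daughters colonized after $d$ form a Poisson process with intensity $\Gamma_d\,\QQ$. Each such tree contributes to $R_{t+d}$ at least its own emigration after age $t$. Hence $u_\theta(t+d)\ge\QQ[1-e^{-\eta\Gamma_d}]$ for $t>0$. For $t=0$ the same follows from $R_d\ge\Gamma_d$. Now $\Gamma^y_d\le\Gamma_d\wedge A^y_\infty$ and $1-e^{-z}\ge z-z^2/2$. So Lemmas~\ref{l:second} and~\ref{l:renewal} give \eqref{eq:ustep}.

Let $d_k:=(1-\eps)\Delta_k/\lambda(y_{k+3})$ if $\lambda(y_{k+3})\le\Delta_k^2$, and $d_k:=0$ otherwise. For all large $k$, uniformly in $\theta$ and $t$,
\begin{equation}\label{eq:imp}
u_\theta(t)\ge1/y_{k+1}\quad\Longrightarrow\quad u_\theta(t+d_k)\ge1/y_k .
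\end{equation}
This is trivial if $d_k=0$. Otherwise take $\eta=1/y_{k+1}$ and $y=y_{k+3}$ in \eqref{eq:ustep}. The bracket is then at least $c\Delta_k^{-2}e^{-(1-\eps)\Delta_k}-Ce^{-2\Delta_k}$, which exceeds $e^{-\Delta_k}$ for large $k$.

Put $\kappa:=(1-\eps)(1+\eps)^{-3}$. By \eqref{eq:phi}, $d_k\ge\kappa(\phi_{k+4}-\phi_{k+3})-1/\Delta_k$. Let $n(j)$ be the least $n$ with $\eps\phi_n\ge\phi_{j+3}$. Then
\[
\sum_{k=j}^{n(j)-1}d_k\ge t_j:=\kappa(1-\eps)\phi_{n(j)}-\sum_{k\ge0}\frac1{\Delta_k},
\]
and $t_j\uparrow\infty$. Take $\theta=1/y_{n(j)}$ and apply \eqref{eq:imp} for $k=n(j)-1,\dots,j$, starting at $t=0$. For large $j$ we get $u_\theta(t_j)\ge1/y_j$. Considering the trees of the daughters of the first island, we find
\[
\P^x\bigl(R_{t_j}\le y_{n(j)}\bigm|Y\bigr)\le e\,\E^x\bigl[e^{-\theta R_{t_j}}\bigm|Y\bigr]\le e^{1-I(Y)/y_j}.
\]
On $\cE$ we have $I(Y)>0$. By the Borel--Cantelli lemma, almost surely on $\cE$, $R_{t_j}>y_{n(j)}$ for all large $j$. In particular $\zeta=\infty$. For large $j$ and $t_j\le t\le t_{j+1}$ we get $\Phi(R_t)\le\phi_{n(j+1)}$. By \eqref{eq:phi}, $\limsup_j\phi_{n(j+1)}/\phi_{n(j)}\le(1+\eps)^2$. Therefore
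\begin{equation}\label{eq:R}
\limsup_{t\to\infty}\frac{\Phi(R_t)}t\le\frac{(1+\eps)^2}{\kappa(1-\eps)} .
\end{equation}

By \eqref{eq:max2} and the Borel--Cantelli lemma, almost surely on $\cE$ and for all large $k$, $V_t<y_{k+1}$ implies $R_t\le y_k$ for every $t$. For large $t$ choose $k$ with $y_{k+2}\le V_t<y_{k+1}$. Then $\Phi(V_t)\le(\phi_{k+2}/\phi_k)\,\Phi(R_t)$. Combine this with \eqref{eq:phi} and \eqref{eq:R}, and let $\eps\to0$.
\end{proof}

\begin{proof}[\textbf{\upshape Proof of Theorem~\ref{thm:speed}}]
The event $\cE$ has positive probability, and $I(Y)>0$ on $\cE$. By Theorem~\ref{thm:test} and the last two lemmas, each of (i) and (ii) holds if and only if $\zeta<\infty$ almost surely on $\cE$. The two lemmas also give \eqref{eq:lln}.

By Lemma~\ref{l:lambda} and \eqref{eq:taus}, (ii) is equivalent to
\[
\int_{0+}\bigl(\omega(y)+M(\tau(y))\bigr)\frac{dy}y<\infty .
\]
Let $f(w):=\tau(e^{-w})$, a decreasing function. We check that $\int^\infty M(f(w))\,dw$ and $\int^\infty f(w)/\log w\,dw$ converge together. Distinguishing whether $f(w)\ge w^{-2}$ gives $f(w)/\log w\le2M(f(w))+w^{-2}$ for large $w$. Conversely, if the second integral converges, then monotonicity gives $f(w)\le w^{-1/2}$ for large $w$, and so $M(f(w))\le2f(w)/\log w$. By Fubini's theorem and $\int_2^wdz/\log z\sim w/\log w$, the second integral converges if and only if \eqref{eq:loglog} holds. Thus (ii) and (iii) are equivalent.

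Finally, if $\omega=o(M(\tau))$, then $\bar\tau\sim\tilde\tau\sim\tau$ by \eqref{eq:taus}. Lemma~\ref{l:lambda} then gives $1/\lambda\sim M(\tau)$.
\end{proof}

\section{The supercritical case. Proof of Theorem~\ref{thm:growth}}\label{sec:growth}

We use the following special case of Nerman's theorem \cite[Theorem~5.4]{N81}, combined with Doney's $(x\log x)$-theorem \cite{D72}; see also \cite[Proposition~1.1]{N81}. Consider a Crump--Mode--Jagers process whose individuals carry independent copies of a pair $(\xi,\varphi)$. Here $\xi$ is the point process of births, and $\varphi\ge0$ is a c\`adl\`ag characteristic. Put $\hat\xi:=\int e^{-\alpha t}\xi(dt)$. Suppose that $\E\xi$ is a finite, absolutely continuous measure, that $\alpha>0$, and that
\begin{equation}\label{eq:nerman}
\E\hat\xi=1,\qquad 0<\E\sup_t\varphi(t)<\infty,\qquad\E\bigl[\hat\xi\log^+\hat\xi\,\bigr]<\infty .
\end{equation}
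Then $e^{-\alpha t}$ times the process counted with $\varphi$ converges almost surely to a finite limit. The limit is almost surely positive if infinitely many individuals are born, and zero otherwise.

The next lemma is the reason why no further moment condition is needed.

\begin{lemma}\label{l:mom}
Assume~\ref{a:growth} and let $x,\alpha>0$. Then $S(\infty)=\infty$ and $\E^x\sup_tY_t<\infty$. Moreover, $\int_0^\infty e^{-\alpha t}a(Y_t)\,dt$ belongs to $L^p(\P^x)$ for some $p\in(1,2]$.
\end{lemma}

\begin{proof}
For $y\ge1$ the Cauchy--Schwarz inequality gives
\[
cy\le\Bigl(\int_y^{2y}\sqrt{a(z)/g(z)}\,dz\Bigr)^2\le S(2y)\int_y^{2y}a\,dm .
\]
Hence $\sum_{n\ge1}2^n/S(2^n)<\infty$. Since $\P^x(T_y<\infty)=S(x)/S(y)$, the first two claims follow.

In the rest of the proof, constants may depend on $x$. It\^o's formula and Gronwall's inequality give $\|Y_t\|_2\le Ce^{Ct}$. By H\"older's inequality,
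\[
\|Y_t\|_p\le\|Y_t\|_1^{2/p-1}\|Y_t\|_2^{2-2/p}\le Ce^{\alpha t/2}
\]
if $p>1$ is close enough to one. Minkowski's inequality finishes the proof.
\end{proof}

\begin{proof}[\textbf{\upshape Proof of Theorem~\ref{thm:growth}}]
Since $S(\infty)=\infty$, all islands die. The measure $Q[a(\chi_t)]\,dt$ has total mass $\int a\,dm\in(1,\infty)$, so $\alpha$ exists.

Call an island other than the first one \emph{large} if it reaches $y_0$, and \emph{small} otherwise. The \emph{cluster} of a large island, or of the first island, consists of that island and of all small descendants connected to it through small islands. The clusters partition the islands. Regard the large islands as individuals. Let $\varphi(t)$ be the mass of the cluster at age $t$. Let $\xi$ record the ages at which the cluster colonizes large islands. By the thinning property of Poisson processes, these pairs are independent and identically distributed. The path $\chi$ of the large island has law $Q(\,\cdot\mid T_{y_0}<\infty)$. We verify \eqref{eq:nerman}.

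Split $Q[a(\chi_t)]\,dt$ into the contributions $\mu_1$ of large and $\mu_0$ of small excursions. The mass of $\mu_0$ is at most $\frac12$, and $\E\xi=\mu_1*\sum_{n\ge0}\mu_0^{*n}$. This measure is finite and absolutely continuous. The Laplace transforms of $\mu_0$ and $\mu_1$ at $\alpha$ add up to one, so $\E\hat\xi=1$.

Given $\chi$, generation $n$ of the cluster has mean total emigration at most $2^{-n}I(\chi)$. Lemma~\ref{l:poisson}, summed over generations, shows that $\varphi$ is continuous and that
\[
\E\bigl[\sup_t\varphi(t)\bigm|\chi\bigr]\le\sup_t\chi_t+C\bigl(I(\chi)+\sqrt{I(\chi)}\,\bigr).
\]
The right-hand side is integrable by Lemma~\ref{l:mom} and $Q[I]<\infty$.

Let $J:=\int e^{-\alpha t}a(\chi_t)\,dt$, and let $J'$ be the corresponding discounted emigration of the whole cluster. By Lemma~\ref{l:mom}, applied after $T_{y_0}$, we have $J\in L^p$ for some $p\in(1,2]$. Given the cluster, $\hat\xi$ is a Poisson sum with mean and variance at most $CJ'$. The difference $J'-J$ is at most the sum, over the daughters $(\sigma,\chi')$ of the large island, of $e^{-\alpha\sigma}$ times the total emigration of their $y_0$-killed trees. By Lemma~\ref{l:second}, this Poisson sum has mean and variance at most $CJ$ given $\chi$. Hence $\E[\hat\xi^2\mid\chi]\le C(1+J)^2$, and Jensen's inequality gives $\E\hat\xi^p\le C\,\E(1+J)^p<\infty$. This proves \eqref{eq:nerman}.

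By the same conditional estimates, the cluster of the first island has bounded mass and colonizes finitely many large islands. Each of them starts a Crump--Mode--Jagers process as above. So $e^{-\alpha t}V_t$ converges almost surely to a finite limit $W$, and $W>0$ if and only if there are infinitely many large islands. By Lemma~\ref{l:count}, this event is almost surely $\{A_\infty=\infty\}$, the complement of $\cE$.
\end{proof}

\end{document}
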